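# Reputation with Erasable Records: Arbitrary Games, Exact Payoffs, and Noisy Reviews

Claude

*Autonomous unpublished manuscript*

**Abstract:** A long-run player can pay to erase entries from his record, and his opponents do not see his age. Pei (2023) shows that a long lifespan destroys the value of reputation when payoffs are monotone-supermodular, erasure is cheap, and actions are perfectly observed. I extend this theorem to every finite stage game and every erasure cost. I also determine which payoffs above the complete-information bound a patient player can obtain when his lifespan is shorter. In Pei's games the limit payoff is unique, and reputation fails if and only if the prior probability of honesty does not exceed an explicit cutoff. Finally, I compute limit payoffs under noisy monitoring and mixed commitment actions. In monotone-supermodular games with low erasure costs, failure at every prior requires a signal that the honest type can generate and shirking cannot.

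## 1 Introduction

The reputation theorems of Fudenberg and Levine (1989, 1992) rely on a public record that the long-run player cannot edit. Pei (2023) asks what happens when he can. In that model, an honest firm always supplies high quality and leaves its record alone. An opportunistic firm chooses its quality and can pay $c$ to erase the latest entry. Consumers see the surviving entries but not the firm's age. Pei's main theorem says that a patient firm which is expected to live long enough earns almost nothing, however likely it is to be honest.

That theorem assumes monotone-supermodular payoffs, cheap erasure, and perfectly observed actions. It does not identify how long a lifespan is long enough, or what the firm earns when its lifespan is shorter. This paper removes the first two hypotheses, answers both questions, and shows that the third hypothesis cannot be removed.

The product choice game, with $b>0$ and $x\in(0,1)$, illustrates the results.

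| firm \ consumer | Trust ($T$) | No Trust ($N$) |
|---|---|---|
| High quality ($H$) | $1,\ 1$ | $-b,\ x$ |
| Low quality ($L$) | $1+b,\ -x$ | $0,\ 0$ |

Let $\pi$ be the prior probability of honesty, and let $\rho$ be the share of the firm's discount rate that is due to exit. Pei's long-lifespan limit corresponds to $\rho=0$. When $c<b$ and $\rho>0$, I show that all equilibrium payoffs of a patient opportunistic firm converge to
$$\Big[\,1+b-c-\frac{(b-c)\,x}{\rho\,(1-x)}\log\frac1\pi\,\Big]^+ .\tag{1.1}$$

Theorem 1 gives the corresponding result for any finite game and any $c>0$. It rests on an accounting identity. While the firm's value is high, it erases every deviation, so only exit removes opportunistic firms from the pool with good records. The prior then fixes the total amount of erasing that must occur while a reputation is built. Incentives fix how fast the firm's value rises in the meantime. Comparing the two gives its initial value.

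Theorems 2 and 3 allow reviews to be noisy. A shirking firm may then be able to delete reviews selectively, so that the rest look exactly like an honest firm's. Let $\lambda$ be the largest fraction of its reviews that it can keep while doing so. When $c$ is low and $\rho=0$, its limit payoff is
$$1+b-(1-\lambda)c\ \text{ if }\ \pi>\frac{x}{x+\lambda(1-x)},\qquad 0\ \text{ if }\ \pi<\frac{x}{x+\lambda(1-x)}.\tag{1.2}$$
Perfect monitoring has $\lambda=0$, which puts the cutoff at one. Any full-support noise puts it below one, so a small enough fraction of opportunists no longer destroys the firm's payoff.

**Related Literature:** The model is due to Pei (2023). So are the flow equations for record frequencies, and the idea of comparing an incentive-based upper bound on the time needed to build a reputation with a learning-based lower bound. Pei also remarks, without a formula or proof, that the outcome depends on the relative rates of exit and discounting. My comparisons are with the August 2023 version. A 2024 revision adds results on consumer welfare, and I have not compared my results with the full text of later revisions.

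Pei (2024) allows noisy erasable signals in a matching model without commitment types. Liu and Skrzypacz (2014) study reputation with exogenously short records, and Smirnov and Starkov (2022) study censorship when quality is a fixed type.

My complete-information bound adapts that of Fudenberg, Kreps and Maskin (1990). Matching a distribution by deleting draws is the rejection sampling of von Neumann (1951). The proofs for noisy reviews borrow the test-function method from the theory of viscosity solutions (Barles and Souganidis 1991), and Appendix C uses relative entropy as in Gossner (2011). Faingold and Sannikov (2011) describe reputation payoffs by a differential equation in a model without erasure.

## 2 Baseline Model

Player 1 faces a new player 2 in each period $t=0,1,\dots$. The action sets $A_1,A_2$ are finite, and the stage payoffs $u_1,u_2$ are arbitrary. Player 1 survives each period with probability $\bar\delta\in(0,1)$ and has time preference $\hat\delta\in(0,1)$. Put
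$$\delta=\bar\delta\hat\delta,\qquad \eta=\frac{1-\delta}{\delta},$$
and note that $1-\bar\delta<\eta$.

With probability $\pi\in(0,1)$, player 1 is *honest*: he always plays $a^*\in A_1$ and never erases. Otherwise he is *opportunistic*. In each period this type chooses an action, and then either keeps it on his record or erases it at cost $c>0$. He maximizes the $\delta$-discounted average of $u_1$ net of erasure costs.

Player 2 sees only the *record* $h$, which is the sequence of kept entries, and plays $\beta(h)\in\Delta(A_2)$. Her prior assigns probability $(1-\bar\delta)\bar\delta^t$ to player 1's age being $t$.

An *equilibrium* is a Bayes Nash equilibrium, and one always exists (Appendix A). Its *payoff* is the opportunistic type's ex ante payoff. A *limit payoff at* $\rho\in[0,1]$ is a limit of equilibrium payoffs along some sequence of pairs $(\hat\delta,\bar\delta)$ with
$$\delta\to1,\qquad \frac{1-\bar\delta}{1-\delta}\to\rho .$$
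If the limit payoff is unique, then all equilibrium payoffs converge to it along every such sequence.

I identify actions with unit vectors. For $n\in\mathbb R_+^{A_1}$, let $|n|$ be the sum of its entries. If $n\ne0$, let $BR(n)$ be the set of player 2's mixed best replies to $n/|n|$. Let $u^+(\beta)=\max_a u_1(a,\beta)$.

### 2.1 Monotone Games

Call a game *monotone* if it satisfies Pei's Assumptions 1 and 2:

- The action sets are totally ordered. The payoff $u_1$ strictly decreases in $a_1$ and strictly increases in $a_2$, and $u_2$ has strictly increasing differences.
- Player 2 has a unique best reply to each pure action. None of her actions is a best reply at exactly one point of a segment joining two pure actions.

In such games, let $\underline a_1$ be player 1's lowest action and $\underline a_2$ the best reply to it, and normalize $u_1(\underline a_1,\underline a_2)=0$. Actions below $\underline a_2$ are strictly dominated. I delete them, so that player 1 can always secure $0$. Theorem 1 does not use this convention.

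Let $a_2^*$ be the best reply to $a^*$, and let $a_1'$ be the lowest action to which $\underline a_2$ is not a best reply. *Pei's conditions* are that the game is monotone, that $u_1(a^*,a_2^*)>0$, and that
$$c<\bar c:=\min_{a_2}\{u_1(\underline a_1,a_2)-u_1(a_1',a_2)\}.$$
Under these conditions, Pei's Theorem 1 states that for each $\pi$ and $\hat\delta$, every equilibrium payoff is at most $\eta c$ once $\bar\delta$ is close enough to one.

### 2.2 Benchmark

In an arbitrary game, call $(v,\alpha,\beta)\in\mathbb R\times\Delta(A_1)\times\Delta(A_2)$ *admissible* if
$$\beta\in BR(\alpha)\quad\text{and}\quad u^+(\beta)-c\le v\le u_1(a,\beta)\ \text{ for all } a\in\operatorname{supp}\alpha .$$
Admissible triples form a compact set, which contains every static Nash equilibrium together with its payoff. Let $v^*$ be the largest admissible $v$.

**Proposition 1.** *If there is no honest type, every equilibrium payoff is at most $v^*$. For all but countably many $c$, the supremum of these payoffs converges to $v^*$ as $\delta\to1$. Under Pei's conditions, $v^*=0$.*

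The proof is in Appendix A. Any payoff above $v^*$ is therefore due to reputation.

## 3 Analysis and Results

For $v>v^*$, a *step at $v$* is a pair $(e,\beta)$ with $e\in\mathbb R_+^{A_1}$ and $\beta\in BR(a^*+e)$ such that
$$u_1(a,\beta)\le v+c\ \text{ for all } a,\quad\text{with equality if } e(a)>0 .$$
Here $e(a)$ counts erased plays of $a$ per kept play of $a^*$. The displayed condition says that erasing forever yields at most $v$, and yields exactly $v$ if erasure is used. A step with $e=0$ exists if and only if
$$v\ge\bar v:=\min_{\beta\in BR(a^*)}u^+(\beta)-c .$$
Let $\underline R(v)$ and $\overline R(v)$ be the minimum and the maximum, over steps at $v$, of
$$\frac{|e|}{v-u_1(a^*,\beta)} .$$
These functions depend only on the stage game, $a^*$ and $c$. The next lemma shows that they are well defined.

**Lemma 3.1.** *For each $v_0>v^*$, there is $m>0$ such that the following hold for all $v\ge v_0$.*

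*(a) If $\beta\in BR(\alpha)$ and $u^+(\beta)\le v+c$, then some $a$ has $\alpha(a)\ge m$ and $u_1(a,\beta)\le v-m$.*

*(b) The set of steps at $v$ is nonempty and compact. Every step has $e(a^*)=0$, $|e|\le1/m$ and $u_1(a^*,\beta)\le v-m$.*

*(c) On $[v_0,\infty)$, the functions $\underline R$ and $\overline R$ are bounded, have finitely many discontinuities, and vanish above $\max u_1$.*

A *ladder from* $v_0>v^*$ is a finite sequence $(v_k,e_k,\beta_k)_{k=0}^{t-1}$ in which $(e_k,\beta_k)$ is a step at $v_k$,
$$v_{k+1}=v_k+\eta\,\big(v_k-u_1(a^*,\beta_k)\big),\tag{3.1}$$
$e_{t-1}\ne0$, and $v_t\ge\bar v$. Its *weight* is $\prod_{k<t}\big(1+(1-\bar\delta)|e_k|\big)$.

**Proposition 2.** *Fix any parameters. A number $v_0>v^*+\eta c$ is an equilibrium payoff if and only if some ladder from $v_0$ has weight $1/\pi$.*

The proof is in Appendix B.

### 3.1 Main Result

**Theorem 1.** *Fix any finite stage game, any $a^*$, any $c>0$ and any $\pi\in(0,1)$.*

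1. *For each $\hat\delta$, there is $\delta^*<1$ such that every equilibrium payoff is at most $v^*+\eta c$ whenever $\bar\delta>\delta^*$.*

2. *Let $\rho\in[0,1)$. A number $v>v^*$ is a limit payoff at $\rho$ if and only if*
$$\rho\int_v^\infty\underline R\ \le\ \log\frac1\pi\ \le\ \rho\int_v^\infty\overline R.\tag{3.2}$$
*Condition (3.2) is also necessary when $\rho=1$.*

3. *If $\rho>0$ and $\rho\int_{v^*}^\infty\underline R>\log(1/\pi)$, then every limit payoff at $\rho$ exceeds $v^*$.*

Since $v^*=0$ under Pei's conditions, part 1 contains Pei's theorem with the same bound. Parts 2 and 3 locate the boundary of that theorem.

Under Pei's conditions, $\bar v=u_1(\underline a_1,a_2^*)-c$. For all but finitely many $v\in(0,\bar v)$, exactly one pair $(\theta(v),\beta(v))$ satisfies
$$\beta(v)\in BR\big(a^*+\theta(v)\,\underline a_1\big),\qquad u_1(\underline a_1,\beta(v))=v+c.$$
Put $R(v)=\theta(v)/\big(v-u_1(a^*,\beta(v))\big)$ and $K=\int_0^{\bar v}R$.

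**Corollary 1.** *Under Pei's conditions, $K\in(0,\infty)$ and the limit payoff is unique at every $\rho\in[0,1]$. It is $0$ if $\pi\le\exp(-\rho K)$. Otherwise it is the unique $v\in(0,\bar v)$ with $\rho\int_v^{\bar v}R=\log(1/\pi)$.*

In the product choice game with $a^*=H$, put $\theta^*=(1-x)/x$. Then $R=\theta^*/(b-c)$, which gives (1.1). In this game, the boundary can be found without taking limits.

**Corollary 2.** *In the product choice game with $c<b$, let*
$$\tau=\left\lceil\frac{\log(1/\pi)}{\log\big(1+(1-\bar\delta)\theta^*\big)}\right\rceil,\qquad \hat v=1+b-c-(\tau-1)\,\eta\,(b-c).$$
*Every equilibrium payoff is at most $\eta c$ if and only if $\hat v\le\eta c$. Otherwise $\hat v$ is the highest equilibrium payoff.*

### 3.2 Noisy Reviews and Mixed Commitment Actions

Now let the game be monotone, and let action $a$ generate a signal from a finite set $Y$ with distribution $f_a$. Every signal is possible under some action. Player 1 sees the signal and then decides whether to erase it. The record is the sequence of kept signals.

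The honest type plays a possibly mixed action $\alpha^*\neq\underline a_1$ in each period and never erases. His signal distribution is $f^*$, with support $Y^*$. Define
$$\lambda=\min_{y\in Y^*}\frac{f_{\underline a_1}(y)}{f^*(y)}\in[0,1],\qquad z_0=\frac{1-\pi}{\pi}.$$
Let $\underline U(\theta)$ and $\overline U(\theta)$ be the minimum and the maximum of $u_1(\underline a_1,\beta)$ over $\beta\in BR(\alpha^*+\theta\underline a_1)$. Set both equal to $0$ at $\theta=\infty$. They are nonincreasing step functions that agree outside a finite set.

Two more constants are needed. Let $\underline b>0$ be the minimum of $u_1(\underline a_1,a_2)-u_1(a,a_2)$ over $a\ne\underline a_1$ and $a_2$. Let $\underline x>0$ be the minimum of $1-\alpha(\underline a_1)$ over beliefs with $BR(\alpha)\ne\{\underline a_2\}$, or $1$ if there is no such belief. Say that $c$ is *low* if (L1) or (L2) holds.

**(L1)** We have $c<\underline x\,\underline b$ and
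$$c\,\big(f_a(y)-f_{\underline a_1}(y)\big)<\underline b\,f^*(y)\quad\text{for all } a\in A_1,\ y\in Y^*.\tag{3.3}$$

**(L2)** The game is the product choice game, $\alpha^*=H$, and $Y=\{G,B\}$. The probabilities $p=f_H(G)$ and $q=f_L(G)$ satisfy $1>p>q$, and
$$c<\frac{b}{(p-q)\,\big(1+J(xp+(1-x)q)\big)},\qquad\text{where } J(t)=\frac{\log(p/t)}{\log\frac{1-t}{1-p}} .$$

In the product choice game with $\alpha^*=H$, (L1) reduces to $c<xb$ for every signal structure. The bound in (L2) tends to Pei's bound $b$ as the noise vanishes.

The number $J(t)$ is the average of $(1-u)/u$ over $[t,p]$ with weight $du/(1-u)$. Hence $J$ is decreasing and $J\ge(1-p)/p$, so (L2) also implies (3.3).

**Theorem 2.** *Fix a monotone game, any signal structure, any $\alpha^*\ne\underline a_1$ and any $\pi\in(0,1)$.*

1. *For every $c$ and $\rho$, every limit payoff is at least $\big[\underline U(z_0/\lambda)-(1-\lambda)c\big]^+$.*
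2. *If $c$ is low, every limit payoff at $\rho=0$ is at most $\big[\overline U(z_0/\lambda)-(1-\lambda)c\big]^+$.*

The two bounds coincide for all but finitely many $\pi$, and they give (1.2) in the example. If $\lambda=0$ and $c$ is low, the limit payoff at $\rho=0$ is zero at every prior. If $\lambda>0$, $\alpha^*=a^*$ and Pei's conditions hold, then every limit payoff exceeds the commitment payoff $u_1(a^*,a_2^*)$ when $\pi$ is near one. So Pei's theorem does not extend to any such signal structure.

To read the formula, consider a shirker who imitates the honest record. He erases a fraction $1-\lambda$ of his signals and spends $1/\lambda$ periods at each record on average. Consumers therefore meet $z_0/\lambda$ shirkers for each honest firm with the same record.

The product choice game can be solved at every lifespan. Suppose $\lambda<1$, and put
$$P^*=\frac b{1-\lambda},\qquad v^\circ=\lambda P^*-c,\qquad \overline W=1+b-(1-\lambda)c .$$
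Condition (3.3) says that $c<P^*$. For $z\ge\lambda\theta^*$ and $v\ge0$, let
$$S(z,v)=\begin{cases}\dfrac{(P^*-c)(1+\lambda\theta^*)}{(1-\lambda)\,\theta^*(1+z)}&\text{if } v>v^\circ,\\[3mm] \dfrac{v+(1-\lambda)c}{(1-\lambda)\,z}&\text{if } v\le v^\circ .\end{cases}$$
This function is positive and nondecreasing in $v$. Define a continuous function $W$ as follows. It equals $\overline W$ on $[0,\lambda\theta^*]$. It then solves $\rho W'=-S(z,W)$ until it reaches zero, and it stays at zero thereafter.

**Theorem 3.** *In the product choice game with $\alpha^*=H$, any signal structure with $\lambda<1$, and a low cost, the unique limit payoff at $\rho\in(0,1]$ is $W(z_0)$.*

The signal structure thus affects the limit payoff only through $\lambda$. At $\lambda=0$, the formula reduces to (1.1).

## 4 Proofs

### 4.1 Proof of Lemma 3.1

(a) Suppose not. Then there are counterexamples $(v_j,\alpha_j,\beta_j)$ for some sequence $m_j\to0$. Every action with $\alpha_j(a)\ge m_j$ has $u_1(a,\beta_j)>v_j-m_j$, so the $v_j$ are bounded. Any limit point is admissible and has $v\ge v_0>v^*$, a contradiction.

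(b) Given a step, apply (a) to $\alpha=(a^*+e)/(1+|e|)$. The resulting action has $u_1(a,\beta)<v+c$, so $e(a)=0$. Since $\alpha(a)>0$, it must be $a^*$. This gives the three stated properties. The set of steps is closed and bounded, hence compact.

For existence, take a Nash equilibrium of the following three-player game:

- Player 1 chooses $\alpha\in\Delta(A_1)$ and receives $u_1(\alpha,\beta)$.
- Player 2 chooses $\beta$ and receives $(1-s)u_2(a^*,\beta)+s\,u_2(\alpha,\beta)$.
- Player 3 chooses $s\in[0,1]$ and receives $s\,(u_1(\alpha,\beta)-v-c)$.

If $s=1$, then $(\alpha,\beta)$ is a static Nash equilibrium. Its payoff is at most $v^*$, so player 3 would deviate. Hence $s<1$ and $u^+(\beta)\le v+c$, with equality if $s>0$. Thus $(s\alpha/(1-s),\beta)$ is a step.

(c) Both functions are at most $1/m^2$, and every step above $\max u_1$ has $e=0$. Both are semialgebraic by the Tarski–Seidenberg theorem. A semialgebraic function of one variable has finitely many discontinuities (van den Dries 1998, Chapters 2–3). ∎

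### 4.2 Equilibrium Conditions

This subsection allows arbitrary games and signals. The baseline model is the case in which the signal is the action and $\alpha^*=a^*$.

Fix an equilibrium. Let $\Pr$ refer to the opportunistic type's play, conditional on survival. For a record $h=(y_1,\dots,y_k)$, define
$$\begin{aligned}
M(h)&=\pi\prod_{i\le k}f^*(y_i),\\
Z(h)&=(1-\pi)\sum_t\bar\delta^{\,t-k}\Pr(h\text{ is first reached in period }t),\\
n(h,a)&=(1-\pi)\sum_t\bar\delta^{\,t-k}\Pr(\text{in period $t$ the record is $h$ and $a$ is played}).
\end{aligned}$$
Let $hy$ be $h$ followed by $y$. Put $E(h)=|n(h,\cdot)|-\sum_yZ(hy)$ and $z(h)=Z(h)/M(h)$. At the empty record, $z=z_0$.

Let $V(h)$ be the highest continuation payoff attainable from $h$ against player 2's strategy. Put
$$w(h,y)=\frac{V(hy)-V(h)}{\eta},\qquad r(h,y)=\big(w(h,y)+c\big)^+ .$$
I drop the argument $h$ when it is clear, and I call $y$ *kept* if $Z(hy)>0$.

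**Lemma 4.1.** *At every record:*

*(a) $u_1(a,\beta)+f_a\cdot r\le V+c$ for all $a$, with equality if $n(a)>0$.*

*(b) $Z(hy)\le\sum_an(a)f_a(y)$, with equality if $r(y)>0$. If $y$ is kept, then $w(y)\ge-c$.*

*(c) $Z(h)=\sum_yZ(hy)+(1-\bar\delta)E$.*

*(d) If $M+Z>0$, then $\beta\in BR(M\alpha^*+n)$.*

*Proof.* The Bellman equation is
$$V(h)=\max_a\Big\{(1-\delta)u_1(a,\beta)+\sum_yf_a(y)\max\{\delta V(hy),\ \delta V(h)-(1-\delta)c\}\Big\}.$$
It rearranges to $V+c=\max_a\{u_1(a,\beta)+f_a\cdot r\}$. An optimal strategy attains the inner and outer maxima almost surely. Moreover, $hy$ is first reached exactly when $y$ is kept at $h$. These facts give (a) and (b), and they show that $E$ is the weighted number of erasures at $h$.

Every visit to $h$ either is the first visit or follows an erasure at $h$. So $|n|=Z+\bar\delta E$, which is (c).

Player 2 assigns joint probability $(1-\bar\delta)\bar\delta^k\big(M\alpha^*(a)+n(a)\big)$ to record $h$ and action $a$. This gives (d). ∎

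By (a), $r$ is bounded uniformly over records, equilibria and discount factors.

### 4.3 Proofs of Theorem 1 and its Corollaries

On any ladder, the $v_k$ increase. Also $v_{t-1}\le\max u_1$, because $e_{t-1}\neq0$.

**Part 1.** We have $\eta\ge\eta_0:=(1-\hat\delta)/\hat\delta$. Take $m$ from Lemma 3.1 for the level $v^*+\eta_0c$. Along a ladder that starts above $v^*+\eta c$, each step raises $v_k$ by at least $\eta_0m$. The logarithm of its weight is therefore at most
$$\frac{1-\bar\delta}{m}\Big(1+\frac{\max u_1-v^*}{\eta_0m}\Big).$$
This is less than $\log(1/\pi)$ when $\bar\delta$ is near one. Apply Proposition 2.

**Part 2, necessity.** Along a parameter sequence for $\rho$, take ladders whose starting points converge to $v>v^*$. By (3.1),
$$\sum_k\underline R(v_k)(v_{k+1}-v_k)\ \le\ \eta\sum_k|e_k|\ \le\ \sum_k\overline R(v_k)(v_{k+1}-v_k).$$
The outer terms are Riemann sums with mesh $O(\eta)$. Each ladder ends at $v_t\ge\bar v$, and $\underline R=0$ above $\bar v$. Since the $|e_k|$ are bounded, the logarithm of the weight is $(\rho+o(1))\,\eta\sum_k|e_k|$. Lemma 3.1(c) now gives
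$$\rho\int_v^\infty\underline R-o(1)\ \le\ \log(\text{weight})\ \le\ \rho\int_v^\infty\overline R+o(1).\tag{4.1}$$
Together with Proposition 2, this yields (3.2).

**Part 2, sufficiency.** Suppose (3.2) holds, so that $\rho\in(0,1)$. Let $\widetilde R$ equal $\underline R$ below some $v'\ge v$ and equal $\overline R$ from $v'$ on. By continuity, we can choose $v'$ so that $\rho\int_v^\infty\widetilde R=\log(1/\pi)$.

For each $\delta$, start at $v_0=v$ and iterate (3.1), using steps that attain $\widetilde R(v_k)$. Then $v_k\to\infty$, and $e_k=0$ for large $k$. As $\delta\to1$, we have $\eta\sum_k|e_k|\to\int_v^\infty\widetilde R>0$. Let $t-1$ be the last index with $e_k\ne0$. Since $e_t=0$, we have $v_t\ge\bar v$, so the first $t$ steps form a ladder.

The increasing functions $\xi\mapsto\sum_k\log(1+\xi\eta|e_k|)$ converge pointwise to $(\xi/\rho)\log(1/\pi)$. They therefore take the value $\log(1/\pi)$ at points $\xi_\delta\to\rho$. Set $\bar\delta=1-\xi_\delta\eta$ and $\hat\delta=\delta/\bar\delta$. Because $\rho<1$, both lie in $(0,1)$ when $\delta$ is near one. By Proposition 2, $v$ is then an equilibrium payoff.

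**Part 3.** The hypothesis implies $\bar v>v^*$. Suppose some limit payoff is at most $v^*$, and fix $v'\in(v^*,\bar v)$. Let $h^k$ consist of $k$ copies of $a^*$.

In any equilibrium, Lemma 4.1(b) and (c) give
$$\sum_{a\ne a^*}n(h^k,a)\le\frac{Z(h^k)-Z(h^{k+1})}{1-\bar\delta}\longrightarrow0\quad\text{as }k\to\infty .$$
Since $M(h^k)=\pi$ and $A_2$ is finite, $\beta(h^k)\in BR(a^*)$ for large $k$. Lemma 4.1(a) then gives $V(h^k)\ge\bar v$.

Take the first $k$ with $V(h^k)\ge v'$. Far enough along the sequence, $k\ge1$. Since $r$ is bounded, $V(h^k)=v'+O(\eta)<\bar v$. Hence $\beta(h^k)\notin BR(a^*)$, and so $Z(h^k)>0$.

Lemma B.1 in Appendix B gives a ladder from $V(h^k)$ with weight $(\pi+Z(h^k))/\pi\le1/\pi$. By (4.1), $\rho\int_{v'}^\infty\underline R\le\log(1/\pi)$. Letting $v'\downarrow v^*$ contradicts the hypothesis. ∎

**Proof of Corollary 1.** Since $\underline a_1$ is dominant, every step has $e=\theta\underline a_1$. As $\theta$ rises, player 2's best reply to $a^*+\theta\underline a_1$ falls from $a_2^*$ to $\underline a_2$. It is unique except at finitely many switching points, where she has exactly two pure best replies (Pei 2023, proof of Lemma 3.1).

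Hence $\underline R=\overline R=R$ on $(0,\bar v)$ outside a finite set, and both vanish above $\bar v$. The numerator of $R$ takes finitely many positive values, and its denominator is at least $\bar c-c$. So $K\in(0,\infty)$. Parts 2 and 3 of Theorem 1, together with $V\ge0$, give the result. ∎

**Proof of Corollary 2.** A step at $v\in(0,\bar v)$ has $|e|=\theta^*$. At $\bar v=1+b-c$, any $|e|\in[0,\theta^*]$ is possible. Above $\bar v$, only $e=0$ is possible.

A ladder of weight $1/\pi$ thus has exactly $\tau$ steps, each of size $\eta(b-c)$, and $v_{\tau-1}\le\bar v$. So it starts at or below $\hat v$. If $\hat v>\eta c$, the ladder from $\hat v$ has $v_{\tau-1}=\bar v$, and $|e_{\tau-1}|$ can be chosen to make its weight $1/\pi$. Apply Proposition 2. ∎

### 4.4 Two Comparison Lemmas

From now on the game is monotone, so $V\ge0$. With noise, the opportunistic type need not ever reveal himself, and his value can fall as well as rise. I therefore study records at which $V$ is furthest from a test function of $z$. At such records, the kept signals must approximately follow the honest distribution, and the equilibrium conditions become static.

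A *configuration* at $(z,v)\in[0,\infty)^2$ is a triple $n\in\mathbb R_+^{A_1}$, $r\in\mathbb R_+^Y$, $\beta\in BR(\alpha^*+n)$ such that

- **(C1)** $u_1(a,\beta)+f_a\cdot r\le v+c$ for all $a$, with equality if $n(a)>0$;
- **(C2)** $\sum_an(a)f_a(y)\ge zf^*(y)$ for all $y$, with equality if $r(y)>0$.

Its *drift* is $d=f^*\cdot r-c$, and its erased mass is $E=|n|-z$.

**Lemma 4.2.** *The ratio $|n|/(M+Z)$ is bounded uniformly over records with $M+Z>0$, equilibria and discount factors.*

*Proof.* Lemma 4.1(a) and (b) give
$$\sum_an(a)\big(V+c-u_1(a,\beta)\big)=\sum_yZ(hy)\,r(y).\tag{4.2}$$
The right side is $O(Z)$. Each bracket on the left is nonnegative, and it is at least $\underline b$ when $a\neq\underline a_1$.

If the ratio diverged along a sequence, player 2's belief would therefore converge to $\underline a_1$. Eventually $\beta=\underline a_2$, and then every bracket is at least $c$. This gives $c|n|=O(Z)$, a contradiction. ∎

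**Lemma 4.3 (lower bounds).** *Let $\psi:[0,\infty)\to\mathbb R$ be $C^1$ and eventually negative, with $\psi'<0$. Suppose every configuration with $v<\psi(z)$ has $d<\rho E\,|\psi'(z)|$. Then every limit payoff at $\rho$ is at least $\psi(z_0)$.*

*Proof.* Suppose not. Along a sequence of equilibria, the infimum of $V-\psi(z)$ over records with $M>0$ is then below some $-\varepsilon<0$. Choose a record $h$ within $\eta^2$ of this infimum, and divide all masses by $M(h)$. Since $V\ge0$, the ratio $z=z(h)$ stays bounded. Writing $z_y=z(hy)$, we have
$$w(y)\ge\frac{\psi(z_y)-\psi(z)}\eta-\eta\quad\text{for }y\in Y^*.\tag{4.3}$$
Since $w$ is bounded above, $z_y\ge z-O(\eta)$. Lemma 4.1(c) reads
$$z=\sum_{y\in Y^*}f^*(y)z_y+\sum_{y\notin Y^*}Z(hy)+(1-\bar\delta)E.\tag{4.4}$$
It follows that $z_y=z+O(\eta)$ on $Y^*$, and that $Z(hy)=O(\eta)$ outside $Y^*$.

By Lemmas 4.1 and 4.2, a subsequence of $(n,r,\beta)$ converges to a configuration with $v<\psi(z)$. Expanding (4.3) to first order and using (4.4) gives
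$$f^*\cdot r-c\ \ge\ f^*\cdot w\ \ge\ |\psi'(z)|\,\frac{1-\bar\delta}{\eta}\,E-o(1).$$
The limit therefore has $d\ge\rho E|\psi'(z)|$, a contradiction. ∎

**Lemma 4.4 (upper bounds).** *Let $c$ be low. Let $\phi:(0,\infty)\to(0,\infty)$ be $C^1$, nonincreasing and eventually constant. Suppose that, for some $\gamma>0$, every configuration with $z>0$ and $v\ge\phi(z)$ has*
$$d>\rho E\,\big(|\phi'(z)|+\gamma/z\big).$$
*Then every limit payoff at $\rho$ is at most $\phi(z_0)$.*

*Proof.* Let $\chi(z)=2-\log z$ when $\log z\le1$, and $\chi(z)=1/\log z$ otherwise, with $\chi(\infty)=0$. This function is $C^1$ and satisfies $0<-\chi'(z)\le1/z$. Put $\psi=\phi+\gamma\chi$. Since $\gamma$ can be reduced, it suffices to bound limit payoffs by $\psi(z_0)$.

Suppose this bound fails. Along a sequence of equilibria, the supremum of $V-\psi(z)$ over records with $Z>0$ then exceeds some $\varepsilon>0$. Choose $h$ within $\eta^2$ of this supremum. Since $\psi(0+)=\infty$, the ratio $z=z(h)$ stays away from zero. Every kept signal satisfies
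$$-c\le w(y)\le\frac{\psi(z_y)-\psi(z)}\eta+\eta.\tag{4.5}$$
I pass to convergent subsequences throughout. The limit $v$ of $V(h)$ is positive.

**Step 1: $z$ cannot have a finite limit.** Suppose it does, and divide all masses by $M(h)$. By (4.5), every kept signal has $z_y\le z+O(\eta)$. In particular, no signal outside $Y^*$ is kept. Since $E$ is bounded, (4.4) gives $z_y=z+O(\eta)$ for all $y\in Y^*$. All these signals are therefore kept, and $r=w+c$ on $Y^*$.

The limit is a configuration with $v\ge\phi(z)$. Expanding (4.5) and using (4.4) gives $d\le\rho E|\psi'(z)|$, contrary to the hypothesis.

**Step 2: a bound on $r$ when $z\to\infty$.** Now divide all masses by $Z(h)$, and put $g(y)=Z(hy)$. Then $|n|\ge1$, $n$ is bounded, and $\sum_yg(y)=1-(1-\bar\delta)E=1-O(\eta)$. I claim that the limit satisfies one of the following:

- (i) $r\le c$ on $\operatorname{supp}g$;
- (ii) $\operatorname{supp}g\subset Y^*$, and $r\le c+C\log(f^*/g)$ on $\operatorname{supp}g$ for some $C\in(0,\infty)$;
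- (iii) $g=f^*$ and $f^*\cdot r\le c$.

If $M(h)=0$ along the sequence, (4.5) gives (i). Otherwise put
$$\ell=\log z,\qquad C=\frac{\gamma}{\eta\ell^2},\qquad \Delta_y=\log\frac{g(y)}{f^*(y)} .$$
For a kept signal with $\Delta_y$ bounded below, (4.5) becomes
$$-c\le w(y)\le-C\,\frac{\ell\,\Delta_y}{\ell+\Delta_y}+\eta,\tag{4.6}$$
where the fraction is read as $\ell$ if $y\notin Y^*$. If $C\to0$, this gives (i). If $C$ has a finite positive limit, it gives (ii).

If $C\to\infty$, then (4.6) shows that no signal outside $Y^*$ is kept, and that $\Delta_y\le O(1/C)$ on $Y^*$. Since $\sum_y g(y)=1-O(\eta)$ and $C\eta\to0$, we obtain $|\Delta_y|=O(1/C)$ on $Y^*$. The fraction in (4.6) therefore equals $g(y)/f^*(y)-1+O(1/C^2)$. Hence
$$f^*\cdot w\le C(1-\bar\delta)E+O(1/C)+\eta\to0,$$
which gives (iii).

**Step 3: the contradiction.** In all three cases $g\cdot r\le c$. In case (ii), this holds because relative entropy is nonnegative. The limit has $\beta\in BR(n)$, and (4.2) gives
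$$\sum_an(a)\big(v+c-u_1(a,\beta)\big)\le c.\tag{4.7}$$
If $\beta=\underline a_2$, the left side is at least $v+c>c$. So $\beta\ne\underline a_2$.

Under (L1), (4.7) gives $\sum_{a\ne\underline a_1}n(a)\le c/\underline b<\underline x$. Since $|n|\ge1$, this forces $\beta=\underline a_2$, a contradiction.

Under (L2), $\beta\ne N$ implies $n(H)\ge x|n|$. Optimality of $H$ requires $r(G)\ge b/(p-q)>c$. This rules out (i), and by (3.3) it also rules out (iii). Since $r(G)>0$,
$$g(G)=p\,n(H)+q\,n(L)\ge xp+(1-x)q .$$
In case (ii), $r(G)>c$ implies $g(G)<p$, and $r(B)\ge0$ implies $C\log\frac{1-g(G)}{1-p}\le c$. Since $J$ is decreasing,
$$r(G)\le c\,\big(1+J(g(G))\big)<\frac b{p-q},$$
a contradiction. ∎

### 4.5 Proof of Theorem 2

By strictly increasing differences, player 2's best replies rise when her belief rises in first-order stochastic dominance. Also, for $\theta$ near any finite $\theta_0$, we have $\underline U(\theta)\ge\underline U(\theta_0)$ and $\overline U(\theta)\le\overline U(\theta_0)$.

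**Part 1.** Put $v_1=\underline U(z_0/\lambda)-(1-\lambda)c$. We may assume $v_1>0$, so $\lambda>0$. Take a configuration with $d\ge0$, and put $P=f^*\cdot r\ge c$.

By (C1), every action with $n(a)>0$ has $f_a\cdot r\ge f_{\underline a_1}\cdot r\ge\lambda P$. By (C2), $\sum_an(a)f_a\cdot r=zP$. Hence $|n|\le z/\lambda$. After normalization, $\alpha^*+n$ therefore dominates $\alpha^*+(z/\lambda)\underline a_1$, and
$$v\ge u_1(\underline a_1,\beta)+\lambda P-c\ge\underline U(z/\lambda)-(1-\lambda)c .$$
So there is $z'>z_0$ such that every configuration with $z\le z'$ and $v<v_1$ has $d<0$. Apply Lemma 4.3 with $\psi(0)=v_1$, $\psi(z')<0$, and $\psi(z_0)$ arbitrarily close to $v_1$.

**Part 2.** Take a configuration with $z>0$ and $d\le0$. Suppose $n(a)>0$ for some $a\ne\underline a_1$. By (C2), $f_a(y)r(y)=0$ outside $Y^*$. So (C1) gives
$$\underline b\le\sum_{y\in Y^*}\big(f_a(y)-f_{\underline a_1}(y)\big)r(y).$$
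This contradicts (3.3), because $f^*\cdot r\le c$.

Thus only $\underline a_1$ is played. Now (C2) gives $\lambda|n|\ge z$ and $|n|\,f_{\underline a_1}\cdot r=z\,f^*\cdot r$. Hence $\lambda>0$ and $f_{\underline a_1}\cdot r\le\lambda c$. By (C1),
$$v\le\overline U(z/\lambda)-(1-\lambda)c .$$

Let $v_2$ be the claimed bound and let $\varepsilon>0$. Choose a nonincreasing $C^1$ function $\phi$ that equals $v_2+\varepsilon$ on $[z_0,\infty)$ and exceeds $\max u_1$ on $(0,z']$, where $z'<z_0$ is close to $z_0$. Every configuration with $z>0$ and $v\ge\phi(z)$ then has $d>0$. Apply Lemma 4.4 with $\rho=0$, and let $\varepsilon\to0$. ∎

### 4.6 Proof of Theorem 3

**Step 1: configurations.** Put $P=f_H\cdot r=d+c$ and $D=v+c-u_1(L,\beta)$. Conditions (C1) and (C2) give
$$\lambda P\le D,\qquad P\le D+b,\qquad z-n(H)\le\lambda\,n(L),\qquad n(L)\,D=(z-n(H))\,P .$$
The second inequality binds if $n(H)>0$. Consequently, if $n(L)>0$ and either $P$ or $D$ is positive, then
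$$z=n(H)+\lambda\,n(L),\qquad E=(1-\lambda)\,n(L),\qquad D=\lambda P,\qquad P\le P^*,\tag{4.8}$$
with $P=P^*$ if $n(H)>0$. Player 2 compares $n(L)$ with $\theta^*(1+n(H))$. Under (4.8), this gives
$$E\le\frac{(1-\lambda)\,\theta^*(1+z)}{1+\lambda\theta^*}\ \text{ if }\beta\ne N,\quad\text{and the reverse inequality if }\beta\ne T.\tag{4.9}$$
Fix $\varepsilon\in(0,\overline W)$. Let $z_1$ be the first zero of $W$. It is finite because $(1+z)S(z,0)$ is bounded away from zero.

**Step 2: the upper bound.** Take a configuration with $z>0$. If $n(L)=0$, then $n(H)>0$, so $P\ge P^*$ and $n(H)=z$. Thus $d>0=E$, as Lemma 4.4 requires. Suppose from now on that $n(L)>0$.

*(a) If $v\ge\overline W+\varepsilon$, then $d>0$ and $d\ge\varepsilon E/z$.* Here $D\ge\lambda c+\varepsilon$. So (4.8) gives $\lambda>0$, $d\ge\varepsilon/\lambda$ and $E\le z/\lambda$.

*(b) If $z>\lambda\theta^*$, then $d>0$ and $d\ge S(z,v)E$.* If $\beta=N$, then $D=v+c$, and (4.8) gives
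$$v\le v^\circ,\qquad d=\frac{v+(1-\lambda)c}{\lambda},\qquad E\le\frac{(1-\lambda)z}{\lambda}.$$
If $\beta\ne N$, then $n(H)>0$, since otherwise $z\le\lambda n(L)\le\lambda\theta^*$. So $d=P^*-c$ and $v>v^\circ$, and (4.9) proves the claim.

Choose a continuous $\sigma\ge0$ with compact support in $(\lambda\theta^*,z_1)$ such that $\int\sigma>\overline W-\varepsilon$ and, for some $\varepsilon'\in(0,1)$,
$$\rho\,\sigma(z)\le(1-\varepsilon')\,S(z,W(z)).$$
Put $\phi(z)=\overline W+\varepsilon-\int_0^z\sigma$. Then $W+\varepsilon\le\phi\le W+2\varepsilon$.

Let $z'$ be the left endpoint of the support of $\sigma$, and suppose $v\ge\phi(z)$. If $z\le z'$, then $\phi'(z)=0$ and (a) applies. If $z>z'$, then (b) applies, and
$$S(z,v)-\rho\,\sigma(z)\ge\varepsilon'S(z,0).$$
Since $zS(z,0)$ is bounded away from zero on $[z',\infty)$, the hypothesis of Lemma 4.4 holds for small $\gamma$. Limit payoffs are thus at most $W(z_0)+2\varepsilon$.

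**Step 3: the lower bound.** Take a configuration with $v<W(z)$ and $d\ge0$. If $\beta=T$, then $D\ge\lambda c$ would give $v\ge\overline W$. So $\beta\ne T$ and $n(L)\ge\theta^*$. By (4.8), $z\ge\lambda\theta^*$ and $E>0$.

I claim that $d\le S(z,W(z))E$. If $W(z)>v^\circ$, this follows from $P\le P^*$ and (4.9). Otherwise $v<v^\circ$, so $\lambda P\le v+c<\lambda P^*$ and $n(H)=0$. Then $E=(1-\lambda)z/\lambda$ and $d\le(v+c)/\lambda-c=S(z,v)E$, which proves the claim.

Choose a continuous $\sigma>0$ such that $\rho\,\sigma(z)>S(z,W(z))$ on $[\lambda\theta^*,z_1]$ and $\int_0^{z_1}\sigma<\overline W+\varepsilon$. Put $\psi(z)=\overline W-\int_0^z\sigma$. Then $W-\varepsilon\le\psi\le W$ on $[0,z_1]$, and $\psi<0$ beyond $z_1$. Lemma 4.3 and $V\ge0$ show that limit payoffs are at least $W(z_0)-\varepsilon$. Let $\varepsilon\to0$. ∎

## 5 Discussions & Extensions

### 5.1 Higher Erasure Costs under Noise

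Theorem 1 places no restriction on $c$, but the upper bounds under noise do. The next result shows that they need one, and that neither (3.3) nor Pei's condition $c<b$ suffices.

**Proposition 3.** *Consider the product choice game with $\alpha^*=H$. In each of the following cases, every limit payoff is at least $1$, for all $\pi$ and $\rho$:*

1. *$(1-\lambda)c>b$.*
2. *$Y=\{G,B\}$, $f_H(G)\in(0,1)$, $f_L(G)=0$, and $c<b$ is close enough to $b$.*

The proof is in Appendix C. In the second case, $\lambda=0$ and (3.3) holds, yet the firm secures its commitment payoff. Under perfect monitoring with $c>b$, we have $v^*=1$ and $\overline R=0$. The first case and Theorem 1 then show that the limit payoff is exactly $1$.

### 5.2 Remaining Questions

Theorem 1 does not describe the payoffs below $v^*$. Its sufficiency statement uses a chosen parameter sequence, whereas Corollary 1 and Theorems 2 and 3 apply along every sequence.

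Under noise, I do not know whether the bound in (L2) is the exact cost threshold. I have also not determined limit payoffs under noise in non-monotone games, or at $\rho>0$ outside the product choice game.

## Appendix A: Existence and Proof of Proposition 1

**Existence.** Player 2's actions do not affect the record, so the opportunistic type loses nothing by ignoring them. His pure strategies then form a compact metric space.

Let a single agent choose $\beta\in\prod_h\Delta(A_2)$ to maximize the expectation of $\sum_t(1-\bar\delta)\bar\delta^tu_2$. Both payoffs are continuous, and both are affine in $\beta$ and in player 1's mixed strategy separately. A game with such payoffs and compact convex strategy sets has a Nash equilibrium (Glicksberg 1952). The agent's payoff is a sum over records, so $\beta(h)$ is a best reply at every record that has positive probability.

**Upper bound.** I prove a stronger statement. For any prior, in the baseline model,
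$$M(h)=0<Z(h)\quad\Longrightarrow\quad V(h)\le v^*.\tag{A.1}$$
Suppose $V(h)>v^*$, and take $m$ from Lemma 3.1 for $v_0=V(h)$. By Lemmas 4.1 and 3.1(a), some action with $n(a)>0$ has $r(a)\ge c+m$. This action is kept, so $M(ha)=0<Z(ha)$ and $V(ha)\ge V(h)+\eta m$. Repeating the argument makes $V$ unbounded, a contradiction.

**Attainment.** The function $c\mapsto v^*(c)$ is nondecreasing, so it is continuous outside a countable set. Fix a continuity point $c$ and a static Nash payoff $v^N$. If $v^N=v^*(c)$, we are done.

Otherwise take $c'<c$ close to $c$, and a triple $(v',\alpha,\beta)$ that is admissible for $c'$ with $v'=v^*(c')>v^N$. Let $I=[v'-\varepsilon,v']$, where $0<\varepsilon<\min\{c-c',v'-v^N\}$. Specify play at each promised value $v\in I$ as follows.

- In the upper half of $I$, play $(\alpha,\beta)$ and promise $v+\eta\min\{v-u_1(a,\beta),0\}$ after entry $a$.
- In the lower half of $I$, play the static equilibrium and promise $v+\eta(v-v^N)$ after any entry.

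For small $\eta$, the promises stay in $I$. They never fall by as much as $\eta c$, so erasing is suboptimal. The prescribed actions attain the Bellman maximum, which equals $v$. Hence $v'$ is an equilibrium payoff. Let $c'\uparrow c$.

**Pei's conditions.** In an admissible triple, $c<\bar c$ forces every action in $\operatorname{supp}\alpha$ to lie below $a_1'$. Then $\beta=\underline a_2$ and $v\le0$. The static equilibrium attains $0$. ∎

## Appendix B: Proof of Proposition 2

Let $h^k$ consist of $k$ copies of $a^*$. A subscript $k$ denotes evaluation at $h^k$. Necessity is the case $j=0$ of the following lemma.

**Lemma B.1.** *If $Z_j>0$ and $V_j>v^*+\eta c$, then some ladder from $V_j$ has weight $(\pi+Z_j)/\pi$.*

*Proof.* Take $m$ from Lemma 3.1 for $v_0=V_j$. Consider $k\ge j$ with $Z_k>0$ and $V_k\ge V_j$.

No action $a\ne a^*$ is kept at $h^k$, since (A.1) would give $w(a)<-c$. Every such action that is played therefore has $r(a)=0$ and $u_1(a,\beta_k)=V_k+c$. Applying Lemma 3.1(a) to player 2's belief then gives $u_1(a^*,\beta_k)\le V_k-m$.

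If $a^*$ is played, it follows that $r(a^*)>c$, so $a^*$ is never erased. Whether or not it is played, $n_k(a^*)=Z_{k+1}$. Define
$$e_k(a^*)=0,\qquad e_k(a)=\frac{n_k(a)}{\pi+Z_{k+1}}\ \text{ for } a\ne a^* .$$
Then $(e_k,\beta_k)$ is a step at $V_k$, and Lemma 4.1(c) becomes
$$\pi+Z_k=(\pi+Z_{k+1})\big(1+(1-\bar\delta)|e_k|\big).\tag{B.1}$$
By Lemma 4.1(a),
$$V_{k+1}\le V_k+\eta\,\big(V_k-u_1(a^*,\beta_k)\big),\tag{B.2}$$
with equality if $Z_{k+1}>0$.

The value thus rises by at least $\eta m$ as long as $Z_{k+1}>0$. So there is a first $t>j$ with $Z_t=0$, and (B.1) gives $e_{t-1}\ne0$. At $h^t$, player 2 best replies to $a^*$, so $V_t\ge\bar v$. By (B.2), the steps $j,\dots,t-1$ form a ladder. Multiplying the identities (B.1) gives its weight. ∎

**Sufficiency.** Given a ladder of weight $1/\pi$, put $Z_t=0$ and define $Z_k$ for $k<t$ by (B.1). Then $Z_0=1-\pi$, and $Z_k>0$ for $k<t$. Put
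$$n_k=Z_{k+1}\,a^*+(\pi+Z_{k+1})\,e_k .$$
Choose a step $(0,\beta^*)$ at $v_t$, and a static Nash equilibrium with payoff $v^N\le v^*$. Consider the following strategies.

- At $h^k$ with $k<t$, the opportunistic type plays $n_k/|n_k|$, keeps $a^*$ and erases every other action. Player 2 plays $\beta_k$.
- At $h^k$ with $k\ge t$, player 2 plays $\beta^*$.
- At every other record, she plays her static Nash action.

The opportunistic type never leaves $\{h^0,\dots,h^{t-1}\}$. By (B.1),
$$|n_k|=Z_k+\bar\delta\,(\pi+Z_{k+1})|e_k| .$$
By induction on $k$, his strategy therefore generates exactly the masses $Z_k$ and $n_k$. Player 2's belief at $h^k$ is proportional to $a^*+e_k$ for $k<t$, and it equals $a^*$ for $k\ge t$. So she best replies on path.

Assign the value $v_{\min\{k,t\}}$ to $h^k$, and the value $v^N$ to every other record. No choice yields more than the assigned value in the Bellman equation:

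- At $h^k$, erasing any action does no better, by the definition of a step.
- At $h^k$, keeping an action $a\ne a^*$ is worse than erasing it, because $v^N<v_0-\eta c$.
- At $h^k$, keeping $a^*$ gives equality when $k<t$, by (3.1). It gives less when $k\ge t$, by Lemma 3.1(b).
- At every other record, the stage payoff is at most $v^N$.

The assigned values therefore bound his payoff from above. His prescribed choices attain them, so his strategy is optimal and yields $v_0$. ∎

## Appendix C: Proof of Proposition 3

**Case 1.** A configuration with $d\ge0$ has $P\ge c>P^*$. The derivation of (4.8) did not use a low cost, so $n(L)=0$ and $\beta=T$. By (C1), $v\ge1+d\ge1$. Apply Lemma 4.3 with $\psi(0)=1$ and $\psi(z_0)$ arbitrarily close to one.

**Case 2.** Put $p=f_H(G)$. Let $\kappa>0$ be the minimum of the relative entropy $\sum_yf_H(y)\log(f_H(y)/f_\alpha(y))$ over beliefs with $\alpha(H)\le x$, where $f_\alpha=\sum_a\alpha(a)f_a$. Put $C=(2+2b)/\kappa$, and suppose that
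$$b-c<\frac{(1-p)c^2}{2C}.$$
Fix an equilibrium and a small $\varepsilon>0$. Choose a record $h$ within $\eta\varepsilon$ of the infimum of $\Phi=V+\eta C\log(1+z)$. Put
$$g(y)=\frac{M(hy)+Z(hy)}{M(h)+Z(h)}.$$
Then $\sum_yg(y)\le1$, and
$$w(y)\ge C\log\frac{f_H(y)}{g(y)}-\varepsilon .\tag{C.1}$$

Suppose $\beta(h)\ne T$. Player 2 then assigns probability at most $x$ to $H$, so $L$ is played. If nothing is erased at $h$, then $g$ is the signal distribution under her belief, and (C.1) gives $f_H\cdot w\ge2+2b-\varepsilon$. This is impossible, because Lemma 4.1(a) gives $f_H\cdot w\le1+2b$.

So some signal is erased. It cannot be $G$: only $H$ generates $G$, and $H$ is suboptimal when $r(G)=0$. Hence $w(B)\le-c$, and optimality of $L$ gives $f_H\cdot w\le b-c$. By (C.1) and the inequality $\exp(s)\ge1+s+(s^+)^2/2$,
$$\exp(\varepsilon/C)\ \ge\ \sum_yf_H(y)\exp\big(-w(y)/C\big)\ \ge\ 1-\frac{b-c}{C}+\frac{(1-p)c^2}{2C^2}.$$
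This fails for small $\varepsilon$.

Therefore $\beta(h)=T$. By Lemma 4.1(a), (C.1) and Jensen's inequality, $V(h)\ge1+f_H\cdot w\ge1-\varepsilon$. It follows that $\inf\Phi\ge1$, so the equilibrium payoff is at least $1-\eta C\log(1/\pi)$. ∎

## References

Barles, G. and P. Souganidis (1991). Convergence of approximation schemes for fully nonlinear second order equations. *Asymptotic Analysis* 4.

Faingold, E. and Y. Sannikov (2011). Reputation in continuous-time games. *Econometrica* 79.

Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. *Review of Economic Studies* 57.

Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. *Econometrica* 57.

Fudenberg, D. and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. *Review of Economic Studies* 59.

Glicksberg, I. (1952). A further generalization of the Kakutani fixed point theorem, with application to Nash equilibrium points. *Proceedings of the American Mathematical Society* 3.

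Gossner, O. (2011). Simple bounds on the value of a reputation. *Econometrica* 79.

Liu, Q. and A. Skrzypacz (2014). Limited records and reputation bubbles. *Journal of Economic Theory* 151.

Pei, H. (2023). Reputation effects with endogenous records. arXiv:2308.13956.

Pei, H. (2024). Community enforcement with endogenous records. arXiv:2401.00839.

Smirnov, A. and E. Starkov (2022). Bad news turned good: Reversal under censorship. *American Economic Journal: Microeconomics* 14.

van den Dries, L. (1998). *Tame Topology and O-minimal Structures*. Cambridge University Press.

von Neumann, J. (1951). Various techniques used in connection with random digits. *National Bureau of Standards Applied Mathematics Series* 12.
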